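# Kähler reduction of Wick star products in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordemann, Brischle, Emmrich and Waldmann reduced the Wick product of $\mathbb C^{n+1}$ by $U(1)$ and obtained a closed formula for a star product on $\mathbb CP^n$. We give a closed formula for the reduction of any star product of Wick type by any compact group acting freely on the zero level of a moment map. We also compute the Karabegov form of the reduced product to all orders. This determines the product itself, and not only its equivalence class. On every compact symplectic toric manifold we obtain one explicit formula which represents each equivalence class of star products exactly once. Finally, at a constant moment level, the coefficients of this formula converge if and only if the toric manifold is a product of projective spaces.

## 1. Previous results and what is new

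The main theorem of [BBEW] shows that the reduction of the Wick product to $\mathbb CP^n=\{|z|^2=c\}/U(1)$ is

$$
f\star g=\sum_{\alpha}\frac{\lambda^{|\alpha|}}{\alpha!}\,
\frac{c^{|\alpha|}}{(c+\lambda)(c+2\lambda)\cdots(c+|\alpha|\lambda)}\;\partial^\alpha F\,\bar\partial^\alpha G .
\tag{1}
$$

Here $F,G$ are the homogeneous lifts of $f,g$. The theorem also identifies this algebra as a quotient of the algebra of invariant functions. After an explicit equivalence transformation, the quotient map is ordinary restriction.

The strongest later results known to me are of three kinds.

* **Closed formulas.** Schirmer [S] extended (1) to Grassmannians. Schmitt and Schötz [SS] treated the diagonal $U(1)$-action in every signature. Alekseev and Lachowska [AL] expressed invariant star products on semisimple coadjoint orbits through the inverse Shapovalov pairing. All these spaces are homogeneous.
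* **General reduction.** Reduced star products exist in great generality [F, BHW]. In [BHW] they are defined by inverting a series built from a homotopy operator. Their equivalence classes are computed in [F, R].
* **Universal formulas.** Star products of Wick type are classified by their Karabegov forms [K1], and can be expanded in terms of this form [G, K3]. To apply these expansions to a reduced product, one must first know its Karabegov form.

The existence of the reduced algebra is thus known. The new results are:

1. a closed formula for the reduction map and for the reduced Karabegov form, with no homogeneity assumption (Theorem 1);
2. the extension of (1) to all smooth Kähler quotients of a vector space (Theorem 2);
3. explicit representatives of all star products on compact toric manifolds (Theorem 3);
4. a characterisation of products of projective spaces by convergence (Theorem 4).

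The method is group averaging of the constraints, performed as a formal Gaussian integral. Averaging with star exponentials is proposed in [BM]. Formal integrals in Kähler quantization are used in [RT, KS], and [KS] obtains a Karabegov form from the logarithm of a reproducing kernel. The first correction in our formula involves the volume of the orbits, which also governs the non-unitarity of reduction in geometric quantization [C, HK, MZ].

## 2. Statements

### 2.1 Setting

Let $X$ be a complex manifold. Let $\Omega=\Omega^0+\lambda\Omega^1+\cdots$ be a formal series of closed $(1,1)$-forms, with $i\Omega^0$ real and nondegenerate. We use Karabegov's theorem [K1], with the order of factors of [BBEW].

> There is a unique associative bidifferential deformation $*$ of the pointwise product, with unit $1$, such that
> $$F*h=Fh,\qquad F*\partial_i\phi=F\,\partial_i\phi+\lambda\,\partial_iF \tag{2}$$
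> for all local holomorphic $h$ and all local potentials $\phi$, meaning $\partial\bar\partial\phi=\Omega$. It is a star product for the symplectic form $i\Omega^0$. It also satisfies $\bar h*F=\bar hF$ and $\bar\partial_i\phi*F=F\,\bar\partial_i\phi+\lambda\bar\partial_iF$. Every star product of Wick type arises in this way.

We call $\Omega$ the *Karabegov form* of $*$. Condition (2) alone gives uniqueness. Indeed, the difference of the left multiplications by $F$ for two such products kills $1$ and commutes with $z_i$ and $\partial_i\phi+\lambda\partial_i$. Its lowest term commutes with the functions $z_i,\partial_i\phi^0$, whose differentials span the complexified cotangent space. That term is therefore a multiplication operator, hence zero.

Let a compact Lie group $K$ act holomorphically on $X$, preserving $\Omega$. Write $\mathfrak k$ for its Lie algebra and put $\mathfrak g=\mathfrak k\otimes\mathbb C$. For $\xi\in\mathfrak k$, write the generating vector field as $\xi_X=v_\xi+\bar v_\xi$, with $v_\xi$ holomorphic. Let $J=J^0+\lambda J^1+\cdots$ be an equivariant formal moment map:

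$$dJ_\xi=\iota_{\xi_X}\Omega,\qquad iJ^0_\xi\ \text{ real}.$$

Extend $v$ and $J$ complex-linearly to $t\in\mathfrak g$. Fix a basis $e_a$ of $\mathfrak k$, with coordinates $t^a$, and define a symmetric matrix of functions by

$$Q(t)=Q_{ab}t^at^b=v_tJ^0_t .$$

**Standing assumption.** $K$ acts freely on $C=\{J^0=0\}$, and $Q$ is nondegenerate on $C$.

On $C$, the matrix $-Q$ is a positive multiple of the Gram matrix of the $K$-orbits. So the second condition is automatic if $i\Omega^0$ is Kähler.

Let $p:C\to M=C/K$ be the quotient. Let $\theta$ be the connection form on $C$ whose horizontal spaces are orthogonal to the orbits. We replace $X$ by an invariant neighbourhood of $C$ on which $Q$ is nondegenerate and $p$ extends to an invariant holomorphic submersion $\pi:X\to M$ (see §4.1).

### 2.2 The general formula

Define formal series in $t$ by

$$
S(t)=\sum_{n\ge1}\frac{v_t^{\,n-1}J_t}{n!}-J^0_t,\qquad
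j(t)=\det\frac{e^{\operatorname{ad}t}-1}{\operatorname{ad}t}.
$$

Let $(Q^{ab})$ be the inverse of $(Q_{ab})$, and put $\Box=Q^{ab}\,\partial^2/\partial t^a\partial t^b$. For $u\in C^\infty(X)[[\lambda,t]]$ define

$$
\langle u\rangle=\Big[e^{-\lambda\Box/2}\big(e^{(S-Q/2)/\lambda}\,u\big)\Big]_{t=0},\qquad
W=\langle j\rangle,\qquad
\mathbb E[u]=\frac{\langle ju\rangle}{W}.
\tag{3}
$$

Each coefficient of $\langle u\rangle$ is a finite sum, and no negative powers of $\lambda$ occur (§3). Finally put

$$TF=\mathbb E[e^{v_t}F],\qquad PF=(TF)|_C .$$

We identify invariant functions on $C$ with functions on $M$.

**Theorem 1.** Let $\mathcal A=C^\infty(X)[[\lambda]]$ and $\mathcal L=\sum_a\mathcal A*J_{e_a}$.

1. The formula
$$f\star g=\mathbb E\big[e^{v_t}(\pi^*f*\pi^*g)\big]\big|_C\tag{4}$$
defines a star product of Wick type on $M$.

2. The map $P$ induces an isomorphism
$$(\mathcal A^K,*)/(\mathcal A^K\cap\mathcal L)\cong(C^\infty(M)[[\lambda]],\star).$$

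3. The operator $T$ is a $K$-equivariant equivalence transformation. The product $F\,\tilde*\,G=T(T^{-1}F*T^{-1}G)$ satisfies $(F\,\tilde*\,G)|_C=F|_C\star G|_C$ for invariant $F,G$.

4. The Karabegov form of $\star$ is
$$
\Omega_{\rm red}=\Omega_M+\lambda\,\partial\bar\partial\log\frac{W}{\sqrt{|\det Q|}},
\qquad\text{where}\quad p^*\Omega_M=\Omega|_C+d(J_\theta).
\tag{5}
$$
Here $\Omega|_C$ is the pullback to $C$, and $J_\theta=\sum_aJ_{e_a}\theta^a$.

Since $W=1+O(\lambda)$, the first correction to $\Omega_M$ is $-\lambda\,\partial\bar\partial\log\operatorname{vol}(K\cdot z)$.

### 2.3 Quotients of a vector space

Let $V=\mathbb C^N$ carry the Hermitian form $(z,w)=\sum\varepsilon_kz_k\bar w_k$, with $\varepsilon_k=\pm1$. Its Wick product

$$F*G=\sum_\alpha\frac{\lambda^{|\alpha|}\varepsilon^\alpha}{\alpha!}\,\partial^\alpha F\,\bar\partial^\alpha G$$

has Karabegov form $\partial\bar\partial(z,z)$. Let $K$ act linearly, preserving the Hermitian form. Take

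$$J_t=(tz,z)-\mu(t),\qquad \mu=\mu^0+\lambda\mu'\in(\mathfrak g^*)^K[[\lambda]],$$

and keep the standing assumption.

**Theorem 2.** With $F=\pi^*f$, $G=\pi^*g$ and $z\in C$, the reduced product is

$$
(f\star g)(pz)=\mathbb E\Big[\exp\Big(\lambda\sum_{k,l}(e^{-t})_{kl}\,\varepsilon_l\,\frac{\partial^2}{\partial z_k\,\partial\bar w_l}\Big)F(z)G(w)\Big|_{w=z}\Big].
\tag{6}
$$

Here $Q(t)=(t^2z,z)$. With $\rho(t)=\big((e^t-1-t-\tfrac12t^2)z,z\big)$, the bracket in (3) is

$$
\langle u\rangle=\sum_{n\ge0}\lambda^n\sum_{m=0}^{2n}\frac{(-\Box/2)^{n+m}}{m!\,(n+m)!}\Big(\rho^m\,e^{-\mu'(t)}\,u\Big)\Big|_{t=0}.
\tag{7}
$$

This covers toric manifolds, partial flag manifolds of $\mathbb C^n$, and moduli spaces of quiver representations at free levels. Section 5 recovers (1) and Schirmer's formula from it.

### 2.4 Toric manifolds

By Delzant [D], every compact connected symplectic toric manifold $M$ has the following presentation. All $\varepsilon_k=1$, the group $K$ is a $d$-torus, and $t\in\mathfrak g=\mathbb C^d$ acts on $z_i$ with weight $a_i\cdot t$, where $a_i\in\mathbb Z^d$. With $x_i=|z_i|^2$, the moment polytope is

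$$\Delta=\Big\{x\in\mathbb R^N_{\ge0}:\ \sum_i x_ia_i=\mu^0\Big\},$$

and its facets are the $N$ sets $\{x_i=0\}$. At each vertex exactly $d$ coordinates are nonzero, and their weights form a basis of $\mathbb Z^d$. Put $a(\alpha)=\sum_i\alpha_ia_i$ and

$$
Q=\sum_ix_i\,a_ia_i^{\mathsf T},\qquad
\rho=\sum_ix_i\sum_{k\ge3}\frac{(a_i\cdot t)^k}{k!},
$$

$$
W_\beta=\sum_{n\ge0}\lambda^n\sum_{m=0}^{2n}\frac{(-\Box/2)^{n+m}}{m!\,(n+m)!}\big(\rho^me^{-\beta\cdot t}\big)\Big|_{t=0},\qquad
w_\beta=\frac{W_{\beta+\mu'}}{W_{\mu'}} .
\tag{8}
$$

**Theorem 3.**

1. For every $\mu'\in\mathbb C^d[[\lambda]]$, the reduced product is
$$f\star g=\sum_{\alpha\in\mathbb N^N}\frac{\lambda^{|\alpha|}}{\alpha!}\;w_{a(\alpha)}\;\partial^\alpha F\,\bar\partial^\alpha G\,\Big|_C .\tag{9}$$

2. Every star product on the symplectic manifold $M$ is equivalent to (9) for exactly one $\mu'$.

3. Suppose $\mu'=0$ and $\mu\in\mathbb Z^d$. Let $Z_\nu(x)=\sum_{a(\alpha)=\nu}x^\alpha/\alpha!$ be the $A$-hypergeometric polynomial of the weights. For $x\in\Delta$ and $\beta\in\mathbb Z^d$, the series $w_\beta(x)$ is the asymptotic expansion, in $\lambda=1/k$, of
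$$Z_{k\mu+\beta}(kx)\big/Z_{k\mu}(kx)\qquad(k\in\mathbb N,\ k\to\infty).$$

Call a power series in $\lambda$ *convergent* if its radius of convergence is positive.

**Theorem 4.** For a toric manifold with $\mu'=0$, the following are equivalent.

* **(a)** The distinct vectors among the $a_i$ form a basis of $\mathbb Z^d$. That is, $M$ is a product of projective spaces.
* **(b)** $\Omega_{\rm red}=\Omega_M$. That is, Karabegov's quantization commutes exactly with this reduction.
* **(c)** The series $\Omega_{\rm red}$ is convergent at every point of $M$.
* **(d)** Every coefficient $w_{a(\alpha)}$ in (9) is convergent at every point of $\Delta$.

In particular, the coefficients of (9) are rational in $\lambda$, as they are in (1), only for products of projective spaces.

## 3. The Gaussian bracket

In this section $\partial_a=\partial/\partial t^a$. Give $t^a$ weight $1$ and $\lambda$ weight $2$. Every monomial of $R=S-Q/2$ has weight at least $3$. Hence $e^{R/\lambda}u$ has only nonnegative weights, with finitely many monomials of each weight.

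The map $\Gamma(w)=[e^{-\lambda\Box/2}w]_{t=0}$ preserves weight. Therefore $\langle u\rangle=\Gamma(e^{R/\lambda}u)$ is a well-defined power series in $\lambda$, and

$$\langle u\rangle=u|_{t=0,\lambda=0}+O(\lambda).$$

The bracket is computed pointwise on $X$ and does not depend on the basis of $\mathfrak g$. The next lemma is the formal version of integration by parts and of differentiation under the integral sign.

**Lemma 5.** Let $\delta$ be a complex vector field on $X$ or on $C$, acting on coefficients. Then

$$\langle\lambda\,\partial_au+u\,\partial_aS\rangle=0,\tag{10}$$

$$\lambda\,\delta\langle u\rangle=\langle\lambda\,\delta u+u\,\delta S\rangle+\tfrac\lambda2\,\langle u\rangle\,\delta\log|\det Q| .\tag{11}$$

*Proof.* We have $e^{-\lambda\Box/2}\,t^a=(t^a-\lambda Q^{ab}\partial_b)\,e^{-\lambda\Box/2}$, so

$$\Gamma(t^aw)=-\lambda Q^{ab}\,\Gamma(\partial_bw).$$

Taking $w=e^{R/\lambda}u$ gives (10). Applying the same identity twice gives

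$$\Gamma(t^at^bw)=-\lambda Q^{ab}\Gamma(w)+\lambda^2Q^{ac}Q^{be}\,\Gamma(\partial_c\partial_ew).$$

Since $\delta(Q^{-1})=-Q^{-1}(\delta Q)Q^{-1}$, it follows that

$$
\begin{aligned}
\delta\,\Gamma(w)&=\Gamma(\delta w)+\tfrac\lambda2\,\delta Q_{ab}\,Q^{ac}Q^{be}\,\Gamma(\partial_c\partial_ew)\\
&=\Gamma\Big(\delta w+\frac{\delta Q(t)}{2\lambda}\,w\Big)+\tfrac12\,Q^{ab}\delta Q_{ab}\,\Gamma(w).
\end{aligned}
$$

Taking $w=e^{R/\lambda}u$ gives (11). ∎

Put $\Theta(t)=(e^{\operatorname{ad}t}-1)/\operatorname{ad}t$. For $s\in\mathfrak g$, let $L_s$ and $L'_s$ be the formal vector fields on $\mathfrak g$ with values $\Theta(t)^{-1}s$ and $\Theta(-t)^{-1}s$. They are the right- and left-invariant vector fields of $K$ in exponential coordinates.

The Haar measure $j(t)\,dt$ is bi-invariant, so $\sum_a\partial_a(jL^a)=0$ for $L=L_s$ and for $L=L'_s$. Applying (10) to $jL^au$ and summing over $a$ gives

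$$\mathbb E[\lambda\,Lu+u\,LS]=0\qquad(L=L_s\text{ or }L'_s).\tag{12}$$

Now let $B_s$ be operators, linear in $s$, with $[B_s,B_t]=-B_{[s,t]}$. By the formula for the differential of the exponential, the derivative of $e^{B_t}$ in the direction $s$ equals both $e^{B_t}B_{\Theta(t)s}$ and $B_{\Theta(-t)s}\,e^{B_t}$. Thus, as formal series in $t$,

$$e^{B_t}B_s=L_s\,e^{B_t},\qquad B_s\,e^{B_t}=L'_s\,e^{B_t}.\tag{13}$$

## 4. Proof of Theorem 1

### 4.1 Preliminaries

Let $\phi$ be a local potential. The moment map equation says that $J_\xi-v_\xi\phi$ is holomorphic and $J_\xi+\bar v_\xi\phi$ is antiholomorphic. Hence $\bar v_\xi J_\eta=-v_\eta J_\xi$ for $\xi,\eta\in\mathfrak k$. Equivariance gives $\xi_XJ_\eta=-J_{[\xi,\eta]}$. Therefore

$$[v_s,v_t]=-v_{[s,t]},\qquad v_sJ_t-v_tJ_s=-J_{[s,t]}.\tag{14}$$

For $s,t\in\mathfrak k$, the same identities hold with $\bar v$ in place of $v$.

Write $v_t\phi=\sum_i\partial_i\phi*v_t^i$. Associativity, (2) and the conjugate relations give the known quantum moment map identities (compare [MN]):

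$$F*J_t=J_tF+\lambda\,v_tF,\qquad J_\xi*F=J_\xi F-\lambda\,\bar v_\xi F.\tag{15}$$

So $F*J_\xi-J_\xi*F=\lambda\,\xi_XF$, and invariant functions commute with $J$.

We recall the standard construction of $\pi$. Let $I$ be the complex structure. On $C$ we have $(I\xi_X)J^0_\eta=2i\,Q_{ab}\xi^a\eta^b$, so the vectors $I\xi_X$ span a complement of $TC$. The map $(z,\xi)\mapsto\exp(I\xi_X)z$ therefore gives an equivariant tubular neighbourhood of $C$. On it, define $\pi(\exp(I\xi_X)z)=p(z)$.

The fibres of $\pi$ are the leaves of the holomorphic foliation spanned by the $v_t$. This makes $M$ a complex manifold and $\pi$ holomorphic. The horizontal bundle $H=\ker\theta$ equals $TC\cap I\,TC$, and $dp:H\to TM$ is a complex-linear isomorphism on each fibre.

### 4.2 The kernel of $P$

By §3, $T=\mathrm{id}+O(\lambda)$, and its coefficients are differential operators. It commutes with $K$, because $v$ and $J$ are equivariant, $j$ is $\operatorname{Ad}$-invariant, and the bracket is independent of the basis. For the same reason $W$ is invariant. So is $|\det Q|$, because $|\det\operatorname{Ad}_k|=1$. Since $v_t\pi^*f=0$,

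$$P(\pi^*f\cdot F)=f\,PF,\qquad P(\pi^*f)=f.\tag{16}$$

**Lemma 6.** For every open $O\subset X$, the kernel of $P:C^\infty(O)[[\lambda]]\to C^\infty(O\cap C)[[\lambda]]$ is the left ideal $\sum_aC^\infty(O)[[\lambda]]*J_{e_a}$.

*Proof.* Put $D_t=v_t+J_t/\lambda$. By (14), $[D_s,D_t]=-D_{[s,t]}$. By (15), $F*J_s=\lambda D_sF$. Let

$$\Sigma(t)=S(t)+J^0_t=\int_0^1e^{\tau v_t}J_t\,d\tau .$$

In $C^\infty(O)((\lambda))[[t]]$ we have

$$e^{D_t}F=e^{\Sigma(t)/\lambda}\,e^{v_t}F.$$

Indeed, after replacing $t$ by $\tau t$, both sides solve $dy/d\tau=D_ty$ with $y(0)=F$. Apply the first identity of (13) to $D$ and cancel $e^{\Sigma/\lambda}$. This gives

$$e^{v_t}(F*J_s)=\big(\lambda L_s+(L_s\Sigma)\big)\,e^{v_t}F.$$

On $C$ we have $\Sigma=S$, so (12) gives $P(F*J_s)=0$.

Conversely, suppose $PF=0$. Then the leading coefficient of $F$ vanishes on $O\cap C$. The real functions $iJ^0_{e_a}$ have independent differentials along $C$. By Hadamard's lemma and a partition of unity, the leading coefficient equals $\sum_aG^aJ^0_{e_a}$ with smooth $G^a$. Hence

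$$F-\sum_aG^a*J_{e_a}=\lambda F',$$

and $PF'=0$ by the first part. Iterating gives the claim. ∎

### 4.3 The quotient algebra

Elements of $\mathcal A^K$ commute with $J$, so $\mathcal A^K\cap\mathcal L$ is a two-sided ideal of $\mathcal A^K$. By Lemma 6 it is the kernel of $P:\mathcal A^K\to C^\infty(M)[[\lambda]]$. By (16), $\pi^*$ is a right inverse of this map.

The quotient product is therefore $f\star g=P(\pi^*f*\pi^*g)$, which is (4). In particular $\star$ is associative, and

$$P(F*G)=PF\star PG\qquad(F,G\in\mathcal A^K).$$

This proves part 2. Applying the last identity to $T^{-1}F$ and $T^{-1}G$ proves part 3.

The product $\star$ is bidifferential, as one sees by evaluating (4) along a local section of $p$. It deforms the pointwise product and has unit $1$. For local holomorphic $h$, equations (2) and (16) give $f\star h=fh$.

It remains to verify the second identity of (2) for a potential of the form (5). The leading term of (5) is the Marsden–Weinstein form, which is nondegenerate. So Karabegov's theorem will then give parts 1 and 4.

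### 4.4 The Karabegov form

We work near a point of $C$. Flowing a local holomorphic section of $\pi$ along the $v_t$ gives holomorphic coordinates $(y,\zeta)$. In these coordinates $\pi=\zeta$, and the fields $v_t$ involve only $y$.

**Step 1: an adapted potential.** Let $\phi$ be any local potential. By (14), the fibrewise holomorphic one-form $v_t\mapsto J_t-v_t\phi$ is closed along the fibres of $\pi$. By the holomorphic Poincaré lemma with parameters, it is the fibrewise differential of a series of holomorphic functions. Add this series to $\phi$. Correct $\phi$ in the same way by a series of antiholomorphic functions. We obtain a potential with

$$v_t\phi=J_t,\qquad\bar v_\xi\phi=-J_\xi .\tag{17}$$

Then $\xi_X\phi=0$, so $\phi|_C=p^*\psi$ for a local series $\psi$ on $M$.

The forms $\bar\partial\phi|_C$ and $p^*\bar\partial\psi$ agree on $H$, because $H$ is $I$-invariant and $dp|_H$ is complex-linear. On $\xi_X$ they take the values $-J_\xi$ and $0$. So

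$$p^*\bar\partial\psi=\bar\partial\phi|_C+J_\theta .$$

Applying $d$ shows that the form $\Omega_M$ in (5) exists and equals $\partial\bar\partial\psi$. Hence the right side of (5) has the potential

$$\Phi=\psi+\lambda\log W-\tfrac\lambda2\log|\det Q| .$$

**Step 2: the key identity.** Let $\tilde Y$ be a local holomorphic vector field commuting with all $v_t$, and let $Y$ be its projection to $M$. We claim that

$$P(\tilde Y\phi)=Y\Phi .\tag{18}$$

Let $\delta$ be the lift of $Y$ to $H^{1,0}$. It is tangent to $C$. At a given point of $C$ it equals $\tilde Y+v_s$ for some $s\in\mathfrak g$.

By (17), $S=e^{v_t}\phi-\phi$ on $C$. The second identity of (13) then gives, at that point,

$$\delta S=e^{v_t}(\tilde Y\phi)+L'_sS-Y\psi .$$

By (12) with $u=1$, we have $\mathbb E[L'_sS]=0$. Hence $\mathbb E[\delta S]=P(\tilde Y\phi)-Y\psi$. On the other hand, (11) with $u=j$ gives

$$\lambda\,Y\log W=\mathbb E[\delta S]+\tfrac\lambda2\,Y\log|\det Q| .$$

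These two equations prove (18).

**Step 3: conclusion.** By (16) and (18), $\tilde Y\phi-\pi^*(Y\Phi)$ lies in $\ker P$. This kernel is a left ideal by Lemma 6. By (2), $F*\tilde Y\phi=F\,\tilde Y\phi+\lambda\tilde YF$. Therefore

$$
f\star Y\Phi=P(\pi^*f*\tilde Y\phi)=P\big(\pi^*f\cdot\tilde Y\phi+\lambda\,\pi^*(Yf)\big)=f\,Y\Phi+\lambda\,Yf .
$$

Taking $\tilde Y=\partial/\partial\zeta_i$ gives the second identity of (2) for $\Phi$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2, and examples

Here $v_t=\sum_{k,l}t_{kl}z_l\,\partial/\partial z_k$. Thus $v_t^{\,n-1}J_t=(t^nz,z)$ for $n\ge2$, and

$$S=\tfrac12Q+\rho-\lambda\mu'(t).$$

Expand both exponentials in (3). The term containing $\rho^m$ and $\Box^{n+m}$ carries the factor $\lambda^n$. Since $\rho=O(t^3)$, this term vanishes unless $2(n+m)\ge3m$. This proves (7).

The operator $e^{v_t}$ is multiplicative, fixes $F$ and $G$, and commutes with $\partial/\partial\bar z_l$. It also satisfies

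$$e^{v_t}\,\frac{\partial}{\partial z_l}\,e^{-v_t}=\sum_k(e^{-t})_{kl}\,\frac{\partial}{\partial z_k}.$$

Applying it to the Wick series of $F*G$ turns (4) into (6). ∎

On $C$ we have $S=((e^t-1)z,z)-\mu(t)$. Also $L_se^t=se^t$, and $L_s\mu(t)=\mu(s)$ because $\mu$ vanishes on commutators. So on $C$, identity (12) becomes

$$\mathbb E\Big[\lambda\,L_su+\big((se^tz,z)-\mu(s)\big)\,u\Big]=0.\tag{19}$$

**Grassmannians.** Let $K=U(q)$ act on $q\times n$ matrices, with $\mu=c\operatorname{tr}$. On $C$ we have $(se^tz,z)=c\operatorname{tr}(se^t)$. The coefficients of (6) are the matrices $N_r=\mathbb E[(e^{-t})^{\otimes r}]$ acting on $(\mathbb C^q)^{\otimes r}$.

In (19) take $u=(e^{-t})^{\otimes r}$ and let $s$ be the matrix unit $E_{ab}$. Multiply on the right by $E_{ba}$ in the last tensor factor, and sum over $a,b$. This gives

$$c\,(N_{r-1}\otimes1)=N_r\Big(c+\lambda q+\lambda\sum_{l<r}(l\;r)\Big),$$

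where $(l\;r)$ transposes two tensor factors. Hence

$$N_r=c^r\prod_{k=1}^r\Big(c+\lambda q+\lambda\sum_{l<k}(l\;k)\Big)^{-1}.$$

This is Schirmer's result [S]. For $q=1$ it is (1). The computation does not depend on the signature of $\mathbb C^n$, so it also gives the versions of (1) for the disc [BBEW] and for the spaces of [SS].

**Homogeneous quotients.** Suppose that a group of linear isometries commuting with $K$ acts transitively on $M$. This holds for partial flag manifolds in their usual quiver presentation. Then $W$ and $|\det Q|$ are constant on $M$. By (5), the product (6) has Karabegov form exactly $\Omega_M$.

## 6. Proof of Theorem 3

**Part 1.** For a torus $j=1$, and $e^{-t}$ is diagonal. So (6) becomes (9), with coefficients $\mathbb E[e^{-\beta\cdot t}]$ for $\beta=a(\alpha)$. By (7), $\mathbb E[e^{-\beta\cdot t}]=w_\beta$ for every $\beta$.

**Part 2.** We use three known facts. Below, $\kappa\neq0$ is a normalisation constant.

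* The characteristic class is a bijection from equivalence classes of star products on $M$ onto $\kappa[\Omega_M^0]/\lambda+H^2(M;\mathbb C)[[\lambda]]$. See [GR] for this theorem of Deligne, Nest–Tsygan and Bertelson–Cahen–Gutt.
* The Wick type product with Karabegov form $\Omega'$ has class $\kappa[\Omega']/\lambda$ plus a fixed multiple of $c_1(M)$ [K2].
* In Delzant's presentation, the Chern–Weil map $\nu\mapsto[\nu\cdot d\theta]$ is an isomorphism $\mathbb C^d\to H^2(M;\mathbb C)$. This is the degree two part of the Danilov–Jurkiewicz theorem [Fu].

On $C$ we have $J=-\lambda\mu'$. The logarithm in (5) is a globally defined series of functions, so its contribution is exact. Hence

$$[\Omega_{\rm red}]=[\Omega^0_M]-\lambda\,[\mu'\cdot d\theta].$$

As $\mu'$ runs through $\mathbb C^d[[\lambda]]$, the characteristic class therefore takes every value exactly once.

**Part 3.** Taking Fourier coefficients gives, for $x\in\Delta$,

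$$
Z_{k\mu+\beta}(kx)=e^{k\sum_ix_i}\int_{[-\pi,\pi]^d}e^{kS(i\vartheta)}\,e^{-i\beta\cdot\vartheta}\,\frac{d\vartheta}{(2\pi)^d}.
$$

We have $\operatorname{Re}S(i\vartheta)=\sum_lx_l\big(\cos(a_l\cdot\vartheta)-1\big)$. This is negative for $\vartheta\ne0$, because $K$ acts freely on $C$. The point $\vartheta=0$ is critical, with Hessian $-Q$.

By stationary phase [H, Theorem 7.7.5], the integral has the asymptotic expansion

$$(2\pi k)^{-d/2}(\det Q)^{-1/2}\,W_\beta\big|_{\lambda=1/k}.$$

Dividing by the case $\beta=0$ gives the claim. ∎

## 7. Proof of Theorem 4

Assume (a), and use the distinct weights as a basis. On $C$ we then have $S=\sum_b\mu_b(e^{t^b}-1-t^b)$. So $W$ and $\det Q$ are constant, and (5) gives (b). Each $w_{a(\alpha)}$ is a product of the rational coefficients in (1), which gives (d). Also (b) implies (c), because $\Omega_M$ does not depend on $\lambda$.

Now assume that (a) fails. We show that (c) and (d) both fail.

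**Step 1: choice of an edge.** We claim that some weight has a negative coordinate in the basis attached to some vertex. Suppose not. Then every vertex basis generates the cone spanned by all the weights. A lattice basis is determined by its cone, so all vertex bases coincide as sets of vectors. Each $x_i$ is nonzero at some vertex, so each $a_i$ belongs to this common basis. This is (a), a contradiction.

Fix such a vertex and such a weight $a=a_i$. Renumber, and change the basis of $\mathbb Z^d$, so that the vertex basis $a_1,\dots,a_d$ is the standard basis $\epsilon_1,\dots,\epsilon_d$. Then all $\mu_b>0$. Write $a=(n_1,\dots,n_d)$, and arrange that $n_1<0$. Consider the edge

$$x_i=y,\qquad x_b=\mu_b-n_by\quad(b\le d),\qquad x_l=0\ \text{ otherwise}.$$

It lies in $\Delta$ for small $y\ge0$. Expanding at $y=0$, we regard each $w_\beta$, for $\beta\in\mathbb Z^d$, as an element of $\mathbb C((\lambda))[[y]]$.

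**Step 2: the expansion along the edge.** Equation (19) with $u=e^{-\beta\cdot t}$ gives, for each $b\le d$,

$$x_b\,w_{\beta-\epsilon_b}+n_b\,y\,w_{\beta-a}=(\mu_b+\lambda\beta_b)\,w_\beta .\tag{20}$$

These equations and $w_0=1$ have at most one solution in $\mathbb C((\lambda))[[y]]$. To see this, take the difference of two solutions, and let $r_\beta$ be its coefficients at the lowest power of $y$ that occurs. Then $r_0=0$ and $\mu_br_{\beta-\epsilon_b}=(\mu_b+\lambda\beta_b)r_\beta$. So all $r_\beta$ vanish.

For $k\in\mathbb Z$ define rational functions

$$
h_k(\nu)=\frac1{(\nu+1)\cdots(\nu+k)}\quad(k\ge0),\qquad
h_k(\nu)=\nu(\nu-1)\cdots(\nu+k+1)\quad(k<0).
$$

They satisfy $h_{k-1}=(\nu+k)h_k$. Put

$$
U_\beta=\sum_{m\ge0}\frac{(y/\lambda)^m}{m!}\prod_{b=1}^d\Big(\frac{x_b}\lambda\Big)^{\beta_b-mn_b}h_{\beta_b-mn_b}\Big(\frac{\mu_b}\lambda\Big)\ \in\ \mathbb C(\lambda)[[y]].
$$

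The series $x_bU_{\beta-\epsilon_b}$ is obtained from $U_\beta$ by multiplying the $m$-th summand by $\mu_b+\lambda(\beta_b-mn_b)$. The series $n_byU_{\beta-a}$ is obtained by multiplying it by $\lambda mn_b$. So $U$ solves (20). Since $U_0=1+O(y)$, we conclude that

$$w_\beta=U_\beta/U_0 .$$

**Step 3: poles accumulate at $\lambda=0$.** Suppose that $\beta_b\ge|n_b|$ whenever $n_b<0$. Let $\lambda_0=-\mu_1/k$, with $k$ a positive integer. We claim that some Taylor coefficient of $w_\beta$ in $y$ has a pole at $\lambda_0$.

For real $\nu<0$, the function $h_l$ has no zero at $\nu$. It has a pole there exactly when $-\nu\in\{1,\dots,l\}$. Since all $\mu_b/\lambda_0$ are negative, a summand of $U_\beta$ has a pole at $\lambda_0$ exactly when one of its factors $h$ does.

Because $n_1<0$, some summand of $U_0$ has a pole at $\lambda_0$. Let $m_0\ge1$ be the first such index. The responsible factor has $n_b<0$, and for this $b$,

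$$\beta_b-(m_0-1)n_b\ \ge\ -m_0n_b .$$

So the summand of $U_\beta$ with index $m_0-1$ also has a pole at $\lambda_0$.

Let $m_1<m_0$ be the first index for which the summand of $U_\beta$ has a pole at $\lambda_0$. Then the coefficient of $y^{m_1}$ in $U_\beta$ has a pole there. The coefficients of $U_0$ up to $y^{m_1}$ are regular there. Since $U_\beta=w_\beta U_0$, the claim follows.

**Step 4: divergence.** Let $\beta$ be as in Step 3, and let $u$ be either $w_\beta$ or $\partial_y(yw_\beta)$. In both cases, the Taylor coefficients of $u$ in $y$ have poles accumulating at $\lambda=0$. We claim that $u$ is not convergent at every point of any interval in the edge.

Put $q(y)=\det Q$, so that $q(0)\ne0$. By (8), the coefficient of $\lambda^n$ in $W_\beta$ is $q^{-3n}$ times a polynomial in $y$ of degree at most $3dn$. This property passes to $w_\beta=W_\beta/W_0$. Hence

$$u=\sum_n\lambda^n\,\frac{p_n(y)}{q(y)^{3n+1}},\qquad\deg p_n\le(3n+1)d .$$

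Suppose $u$ is convergent at every point of an interval. By Baire's theorem there are a subinterval and a constant $A$ such that $|p_n|\le A^{n+1}$ on that subinterval for all $n$. Bernstein's inequality says that a polynomial of degree $D$, bounded by $1$ on a fixed interval, is bounded by $B^D$ on the complex unit disc. Here $B$ depends only on the interval.

It follows that $u$ is holomorphic near $(y,\lambda)=(0,0)$. Its Taylor coefficients in $y$ are then all holomorphic in one disc about $\lambda=0$. This contradicts Step 3 and proves the claim.

**Step 5: conclusion.** The vector $\beta=(|n_1|,\dots,|n_d|)$ has the form $a(\alpha)$ and satisfies the hypothesis of Step 3. So (d) fails.

For (c), note that $\phi=|z|^2-\sum_{b\le d}\mu_b\log|z_b|^2$ satisfies (17) where $z_1\cdots z_d\neq0$. Apply (18) with $\tilde Y=z_i\,\partial/\partial z_i$. This gives

$$Y\Phi=P(|z_i|^2)=x_i\,w_{-a}.$$

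The field $Y$ is tangent to the curve in $M$ lying over our edge. On that curve,

$$\Omega_{\rm red}(Y,\bar Y)=\bar YY\Phi=(\bar Yy)\;\partial_y(y\,w_{-a}).$$

Setting $\lambda=0$ shows that $\bar Yy=\Omega_M(Y,\bar Y)$. This is nonzero over the interior of the edge, since $M$ is Kähler and $Y\neq0$ there. The vector $\beta=-a$ satisfies the hypothesis of Step 3. By Step 4, (c) fails. ∎

## References

[AL] A. Alekseev, A. Lachowska, *Invariant ∗-products on coadjoint orbits and the Shapovalov pairing*, Comment. Math. Helv. 80 (2005).

[BBEW] M. Bordemann, M. Brischle, C. Emmrich, S. Waldmann, *Phase space reduction for star-products: an explicit construction for $\mathbb CP^n$*, Lett. Math. Phys. 36 (1996); arXiv:q-alg/9503004.

[BHW] M. Bordemann, H.-C. Herbig, S. Waldmann, *BRST cohomology and phase space reduction in deformation quantization*, Comm. Math. Phys. 210 (2000).

[BM] J. Berra-Montiel, A. Molgado, *Deformation quantization of constrained systems: a group averaging approach*, arXiv:1911.00945.

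[C] L. Charles, *Toeplitz operators and Hamiltonian torus actions*, arXiv:math/0405128.

[D] T. Delzant, *Hamiltoniens périodiques et images convexes de l'application moment*, Bull. Soc. Math. France 116 (1988).

[F] B. Fedosov, *Non-abelian reduction in deformation quantization*, Lett. Math. Phys. 43 (1998).

[Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[G] N. L. Gammelgaard, *A universal formula for deformation quantization on Kähler manifolds*, arXiv:1005.2094.

[GR] S. Gutt, J. Rawnsley, *Equivalence of star products on a symplectic manifold*, J. Geom. Phys. 29 (1999).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[HK] B. Hall, W. Kirwin, *Unitarity in "quantization commutes with reduction"*, Comm. Math. Phys. 275 (2007).

[K1] A. Karabegov, *Deformation quantizations with separation of variables on a Kähler manifold*, Comm. Math. Phys. 180 (1996).

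[K2] A. Karabegov, *Cohomological classification of deformation quantizations with separation of variables*, Lett. Math. Phys. 43 (1998).

[K3] A. Karabegov, *An explicit formula for a star product with separation of variables*, arXiv:1106.4112.

[KS] A. Karabegov, M. Schlichenmaier, *Identification of Berezin–Toeplitz deformation quantization*, J. Reine Angew. Math. 540 (2001).

[MN] M. Müller-Bahns, N. Neumaier, *Invariant star products of Wick type: classification and quantum momentum mappings*, arXiv:math/0307324.

[MZ] X. Ma, W. Zhang, *Bergman kernels and symplectic reduction*, Astérisque 318 (2008).

[R] T. Reichert, *Characteristic classes of star products on Marsden–Weinstein reduced symplectic manifolds*, arXiv:1605.04147.

[RT] N. Reshetikhin, L. Takhtajan, *Deformation quantization of Kähler manifolds*, Amer. Math. Soc. Transl. Ser. 2, 201 (2000).

[S] J. Schirmer, *A star product for complex Grassmann manifolds*, arXiv:q-alg/9709021.

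[SS] P. Schmitt, M. Schötz, *Wick rotations in deformation quantization*, arXiv:1911.12118.
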